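# Exact exponents of the complex singularities of the 2D Euler equation for parallel and anti-parallel modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the two-dimensional Euler equation with two initial modes in the short-time régime. When the angle $\phi$ between the modes tends to $0$ or $\pi$, computations by Pauls indicate that the Fourier coefficients have an algebraic prefactor $k^{-\alpha}$ with $\alpha=5/2$ and $\alpha=3$ respectively. We give proofs, and allow the ratio $\eta$ of the two wavenumbers to vary. For $\phi\to0$ the problem reduces exactly to a Lotka–Volterra system. This yields the singular manifold, the signs of all coefficients, the value $\alpha=5/2$, the amplitude and the logarithmic correction, for every $\eta\ne1$ and in every direction. For $\phi\to\pi$ we treat a sector of Fourier space and find that the exponent depends on the arithmetic of $\eta$. It equals $3$ for every integer $\eta\ge2$, and $5/2$ for almost every $\eta$.

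## I. Introduction

An analytic solution of the Euler equation can be continued to complex values of the space variables. The singularities of the continuation govern the decay of the Fourier coefficients, and their type measures the depletion of non-linearity. Dominant balance does not determine this type, because the non-linearity cancels to leading order near a singular manifold.

The simplest setting for the question is the short-time régime [1,2] with two initial wave vectors $\mathbf p,\mathbf q$. Its parameters are the angle $\phi$ between them and the ratio $\eta=|\mathbf q|/|\mathbf p|$. Pauls, Matsumoto, Frisch and Bec [3] (henceforth PMFB) found numerically that the coefficients of the stream function behave as
$$C(\theta)\,k^{-\alpha}e^{-\delta(\theta)k},\qquad \mathbf k=k(\cos\theta,\sin\theta).$$
Correspondingly, the vorticity diverges as $s^{-\beta}$ at distance $s$ from the singular manifold, with $\alpha+\beta=7/2$. The measured exponent varied with $\phi$ and appeared not to vary with $\eta$. PMFB left open the derivation of $\alpha$ and the proof of the observed alternation of signs.

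Pauls [4] computed the two limiting cases with high precision for $\eta=2$. For $\phi\to0$ he found $\alpha=5/2$, with relative corrections $1/k$ and $\ln k/k^2$. For $\phi\to\pi$ he found $\alpha=3$ in a sector adjacent to the $k_2$ axis, with corrections in powers of $1/k$, and conjectured that the singularities are of Burgers type. Gilbert and Pauls [5] later studied $\phi\to0$ through a hierarchy of ordinary differential equations. They described the singular manifold asymptotically and obtained evidence for $\beta=1$ by computer algebra. To our knowledge neither exponent has been proved.

Here we prove the following results.

| Limit | Ratio $\eta$ | Directions | $\alpha$ | $\beta$ | Corrections |
|---|---|---|---|---|---|
| $\phi\to0$ | any $\eta\neq1$ | all $0<\theta<\pi/2$ | $5/2$ | $1$ | $1/k$, $\ln k/k^2$ |
| $\phi\to\pi$ | any Brjuno number | near the $k_2$ axis | $5/2$ | $1$ | $1/k$, $\ln k/k^2$ |
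| $\phi\to\pi$ | any integer $\ge2$ | near the $k_2$ axis | $3$ | $1/2$ | powers of $1/k$ |

The last two lines show that in the anti-parallel limit the exponent does depend on $\eta$.

Section II recalls the equation and its limits. Section III gives the Lotka–Volterra reduction. Sections IV and V treat parallel and anti-parallel modes, and Section VI contains the conclusions. Three lemmas are proved in the appendices.

## II. Euler equation in the short-time régime

### A. Basic equation

Put $x=e^{z_1}$, $y=e^{z_2}$, $\partial_j=\partial/\partial z_j$ and $J(f,g)=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. The pseudo-hydrodynamic stream function of [3,4] is the series
$$G=\sum_{k_1,k_2\ge0}G_{\mathbf k}\,x^{k_1}y^{k_2}=x+y+\dots$$
which solves
$$V\omega=\omega,\qquad \omega=\Delta G,\qquad V=J(H,\cdot),\qquad H=G+z_1-z_2. \tag{1}$$
Here $\Delta=\partial_1^2+2\eta\cos\phi\,\partial_1\partial_2+\eta^2\partial_2^2$. Writing $\Delta(\mathbf k)$ for its symbol, (1) is equivalent to the recursion
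$$G_{\mathbf k}=-\frac1{2(k_1+k_2-1)}\sum_{\mathbf l+\mathbf l'=\mathbf k}(\mathbf l\wedge\mathbf l')\,\frac{\Delta(\mathbf l')-\Delta(\mathbf l)}{\Delta(\mathbf k)}\,G_{\mathbf l}G_{\mathbf l'}. \tag{2}$$
In particular $G(x,0)=x$ and $G(0,y)=y$.

### B. The limits $\phi\to0$ and $\phi\to\pi$

As in [4], we fix $\eta$ and let $\cos\phi\to\varepsilon=\pm1$ in each coefficient. Set
$$D=\partial_1+\varepsilon\eta\,\partial_2,\qquad m(\mathbf k)=k_1+\varepsilon\eta k_2 .$$
The quotient of symbols in (2) tends to
$$\frac{m(\mathbf l')-m(\mathbf l)}{m(\mathbf k)}\quad\text{if }m(\mathbf k)\ne0,\qquad\quad \frac{l_1'l_2'-l_1l_2}{k_1k_2}\quad\text{if }m(\mathbf k)=0. \tag{3}$$
So the limiting series exists, and it solves (1) with $\omega=D^2G$. From now on $G$ denotes this limit.

## III. Reduction to a Lotka–Volterra system

In this section we assume that $\varepsilon=1$, or that $\varepsilon=-1$ and $\eta$ is irrational. Then $m(\mathbf k)\neq0$ for all non-zero $\mathbf k$ with $k_1,k_2\ge0$. When $\varepsilon=1$ we shift $z_1$ by $i\pi$, so that in both cases
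$$e^{z_1}=-\varepsilon x,\qquad e^{z_2}=y.$$
We put
$$\mathbf d=(\varepsilon,\eta),\qquad \kappa=\eta-\varepsilon,\qquad X=\eta z_1-\varepsilon z_2,$$
and exclude the steady case $\kappa=0$. On functions of $\mathbf z$, a prime denotes $\mathbf d\cdot\nabla=\varepsilon D$. Note that $X'=0$.

### A. Exact solution

The equations
$$a'=\eta B,\qquad b'=A,\qquad A=e^{z_1+a},\qquad B=e^{z_2+b} \tag{4}$$
determine, degree by degree, two real power series $a,b$ in $e^{z_1},e^{z_2}$ without constant term. They imply the Lotka–Volterra system
$$A'=A(\varepsilon+\eta B),\qquad B'=B(\eta+A). \tag{5}$$

**Proposition 1.** *We have $G=a-b$, $\ \omega=\eta^2B-\varepsilon A$, and*
$$G'=\eta B-A=\eta a-\varepsilon b=\eta\ln A-\varepsilon\ln B-X. \tag{6}$$

*Proof.* Define $G=a-b$. Then $G'=\eta B-A$, and (5) gives $G''=\eta^2B-\varepsilon A=(\eta a-\varepsilon b)'$. A power series annihilated by the prime is constant, so (6) follows.

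The series $j=J(\ln A,\ln B)$ has constant term $1$, and
$$j'=J(\eta B,\ln B)+J(\ln A,A)=0.$$
Hence $j=1$. Up to a constant, $H=\ln A-\ln B$, so $VA=A$ and $VB=B$. Thus $\omega=G''$ satisfies (1). Since $m(\mathbf k)\ne0$, the solution of (1) with linear part $x+y$ is unique. ∎

The functions $A,B$ are exponentials of the Lagrangian labels. The reduction reflects the fact that the limit is an inviscid boundary-layer flow without pressure gradient. Such flows are known to be solvable by characteristics; see for example [6].

### B. Singular manifold and Fourier coefficients

The flow of (5) continues $A$, $B$ and $G'$ along the lines $\mathbf z+t\mathbf d$. Singularities arise where this flow blows up. Logarithmic expansions at such points are classical for quadratic systems [7,8]. The version we need is proved in Appendix A.

**Lemma 2.** *Suppose that $a,b$ converge near a real point $\mathbf z$. Then the solution of (5) along $\mathbf z+t\mathbf d$ blows up at a finite time $t=T(\mathbf z)$. The function $T$, extended by $T'=-1$, is holomorphic in a complex neighbourhood of the blow-up point. In this neighbourhood, cut along $T\le0$, we have $A\sim1/T$ and*
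$$G'=-\kappa\ln T+\Phi(T,\,T\ln T,\,X), \tag{7}$$
*where $\Phi$ is holomorphic. The coefficient of $(T\ln T)^2$ in $\Phi$ is $-\kappa^3/24$.*

In particular $\omega=\kappa/T+O(\ln T)$, so $\beta=1$. To obtain the Fourier coefficients we must exclude competing singularities and show that the singular curve is not flat. One inequality does both.

**Proposition 3.** *Suppose that $a,b$ converge on an open set $\mathcal U\subset\mathbb R^2$, and that for $\mathbf z\in\mathcal U$ and $\boldsymbol\vartheta\in[-\pi,\pi]^2$*
$$\operatorname{Re}a(\mathbf z+i\boldsymbol\vartheta)\le a(\mathbf z)-c|\boldsymbol\vartheta|^2,\qquad \operatorname{Re}b(\mathbf z+i\boldsymbol\vartheta)\le b(\mathbf z)-c|\boldsymbol\vartheta|^2, \tag{8}$$
*with $c>0$ locally uniform in $\mathbf z$. Then the blow-up points of the lines issued from $\mathcal U$ form an analytic curve $\Gamma$ of curvature $\mathcal K>0$, which lies on the boundary of the domain of convergence of $G'$.*

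*If $k_1,k_2>0$ and $\mathbf k$ has the direction of $-\nabla T$ at $\mathbf z^*\in\Gamma$, then*
$$(-\varepsilon)^{k_1}G_{\mathbf k}=\frac{\kappa\,e^{-\mathbf k\cdot\mathbf z^*}}{(\mathbf k\cdot\mathbf d)\sqrt{2\pi\mathcal K(\mathbf z^*)\,k^3}}\left[1+\frac{a_1(\theta)}k-\frac{\kappa^2\ln k}{6(\mathbf k\cdot\mathbf d)^2}+O(k^{-2})\right], \tag{9}$$
*uniformly on compact sets of such directions.*

*Proof. Step 1: no competing singularities.* Along a line $\mathbf z+i\boldsymbol\vartheta+t\mathbf d$ we have
$$|A|'\le|A|(\varepsilon+\eta|B|),\qquad |B|'\le|B|(\eta+|A|).$$
By (8), the moduli at $t=0$ are at most the values of $A,B$ at the real point $\mathbf z-c_1|\boldsymbol\vartheta|^2\mathbf d$, for some small $c_1>0$. System (5) is cooperative in the positive quadrant, so the comparison principle applies. The complex solution therefore stays finite for
$$0\le t<T(\mathbf z)+c_1|\boldsymbol\vartheta|^2. \tag{10}$$

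Thus $G'$ is holomorphic on all tori above the segment from $\mathbf z$ to $\Gamma$, the end point excluded. A function holomorphic on a connected Reinhardt domain containing the origin is represented there by its Taylor series. Hence the series of $G'$ converges up to $\Gamma$. By (10), $\mathbf z^*$ is the only singular point on the torus above $\mathbf z^*$.

*Step 2: curvature.* Parametrise $\Gamma$ as $\mathbf z(X)=(X/\eta,0)+\Lambda(X)\mathbf d$, with $\Lambda$ analytic. For small real $\sigma$ the point $\mathbf z(X+i\sigma)$ is a zero of $T$, so $A$ blows up there. This point has the form $\mathbf z(X)+i\boldsymbol\vartheta+t\mathbf d$, where
$$|\boldsymbol\vartheta|\ge c_2|\sigma|,\qquad t=-\tfrac12\Lambda_{XX}\sigma^2+O(\sigma^4).$$
By (10), $t\ge c_1|\boldsymbol\vartheta|^2$. Hence $\Lambda_{XX}<0$, and the side $T>0$ is strictly convex.

*Step 3: coefficients.* We use singularity analysis in $y$, followed by Laplace's method in $z_1$. This is a standard combination; see [9,10] for related bivariate results.

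Write $\Gamma$ locally as $z_2=-\chi(z_1)$. At $\mathbf z^*$ the first and second derivatives of $\chi$ are $k_1/k_2$ and $\mathcal Kk^3/k_2^3$. Put $s=-\chi(z_1)-z_2$. Then $T=\nu(z_1)s+O(s^2)$, and $T'=-1$ gives $\nu(z_1^*)=k_2/(\mathbf k\cdot\mathbf d)$.

Let $z_1=z_1^*+i\vartheta_1$. For $\vartheta_1$ outside a small neighbourhood of $0$, Step 1 shows that $G'$ is holomorphic in a $y$-disc of radius larger than $e^{z_2^*}$. These values contribute an exponentially small relative error.

For small $\vartheta_1$, $G'$ is holomorphic in such a disc with a wedge at $s=0$ removed. By (7), up to a holomorphic function,
$$G'=-\kappa\ln s+c_3\,s\ln s-\frac{\kappa^3\nu^2}{24}s^2\ln^2s+c_4\,s^2\ln s+O(|s|^{5/2}),$$
where $c_3,c_4$ are holomorphic in $z_1$.

On such an indented disc, the transfer theorem of Flajolet and Odlyzko [11] turns a remainder $O(|s|^{5/2})$ into $O(n^{-7/2})$ in the coefficient of $e^{-ns}$, uniformly in parameters. The functions $-\ln s$, $s\ln s$, $s^2\ln^2s$ and $s^2\ln s$ contribute $1/n$, $1/n^2$, $4n^{-3}\ln n$ and $0$, each up to $O(n^{-3})$. Therefore
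$$[y^{k_2}]\,G'=\frac{\kappa\,e^{k_2\chi(z_1)}}{k_2}\left[1+\frac{c_3}{\kappa k_2}-\frac{\kappa^2\nu^2\ln k_2}{6k_2^2}+O(k_2^{-2})\right].$$

Multiply by $e^{-k_1z_1}$ and average over $\vartheta_1$. There is a non-degenerate saddle at $\vartheta_1=0$, which contributes the factor $k_2(2\pi\mathcal Kk^3)^{-1/2}$ and corrections in powers of $1/k$. The average equals $(\mathbf k\cdot\mathbf d)(-\varepsilon)^{k_1}G_{\mathbf k}$, and (9) follows. ∎

## IV. Parallel initial modes

Let $W$ be Lambert's function, defined by $W(s)e^{W(s)}=s$. Put $f(s)=1/(1+W(e^s))$. This function decreases from $1$ to $0$ on the real line.

**Theorem 1.** *Let $\phi\to0$ and $\eta\ne1$.*

1. *For all $k_1,k_2\ge1$ the number $(-1)^{k_1}G_{\mathbf k}$ is non-zero and has the sign of $\eta-1$.*
2. *The domain of convergence of $G$ is $T(\ln|x|,\ln|y|)>0$, where*
$$T(\mathbf z)=\int_{-\infty}^{\infty}\Big[f(z_1-\ln\eta+\sigma)\,f(z_2+\ln\eta+\eta\sigma)-\mathbf 1_{\sigma<0}\Big]d\sigma. \tag{11}$$
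*The singular points of its boundary are those with $x<0<y$. Near them $\omega=(\eta-1)/T+O(\ln T)$.*
3. *Expansion (9) holds in every direction $0<\theta<\pi/2$. Thus $\alpha=5/2$, and the coefficient of $\ln k/k^2$ is*
$$a_2(\theta)=-\frac{(\eta-1)^2}{6(\cos\theta+\eta\sin\theta)^2}.$$

*Proof.* Here $\mathbf k\cdot\mathbf d\ge\min(1,\eta)$. By (4), the coefficients of $a,b$ are non-negative. They are dominated by those of the solution of $F=C(e^{z_1}+e^{z_2})e^F$ for a suitable constant $C$, so the series converge near the origin.

Coefficientwise we have $a\ge y$, hence $A\ge e^{z_1}e^y$. So $b$ contains every monomial $e^{z_1}y^n$. Consequently $B=ye^b$, and then $a$, contain every monomial with $k_1,k_2\ge1$. Identity (6) reads $G'=\kappa a+G$, that is,
$$(k_1+\eta k_2-1)(-1)^{k_1}G_{\mathbf k}=(\eta-1)\,a_{\mathbf k}.$$
This proves the first statement.

Next,
$$a(\mathbf z)-\operatorname{Re}a(\mathbf z+i\boldsymbol\vartheta)=\sum a_{\mathbf k}e^{\mathbf k\cdot\mathbf z}(1-\cos\mathbf k\cdot\boldsymbol\vartheta).$$
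Keeping only $\mathbf k=(0,1)$ and $(1,1)$ gives (8) for $a$. For $b$ we keep $(1,0)$ and $(1,1)$. Every line $\mathbf z+t\mathbf d$ enters the domain of convergence as $t\to-\infty$, so Proposition 3 applies to all these lines.

To compute $T$, define a new time by $d\sigma/dt=(1+A/\eta)(1+\eta B)$, with $\sigma-t\to0$ as $t\to-\infty$. By (5),
$$\frac{d}{d\sigma}\Big(\ln A+\frac A\eta\Big)=1,\qquad \frac{d}{d\sigma}(\ln B+\eta B)=\eta.$$
Hence $A/\eta=W(e^{z_1+\sigma}/\eta)$ and $\eta B=W(\eta e^{z_2+\eta\sigma})$. Integrating $dt/d\sigma$ gives (11).

Finally,
$$-\partial_1T=\int_{-\infty}^\infty\Big(-\frac{df}{ds}\Big)(s)\;f\big(\eta s-X+(\eta+1)\ln\eta\big)\,ds$$
increases from $0$ to $1$ as $X$ runs over $\mathbb R$. Since $-\partial_1T-\eta\,\partial_2T=1$, the normal to $\Gamma$ takes each direction of the open quadrant exactly once. ∎

## V. Anti-parallel initial modes

### A. Irrational ratio

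An irrational number is a *Brjuno number* if the denominators $q_n$ of its convergents satisfy $\sum q_n^{-1}\ln q_{n+1}<\infty$. Almost every number has this property, and so does every algebraic irrational.

**Theorem 2.** *Let $\phi\to\pi$ and let $\eta>0$ be a Brjuno number. There is $\mu_0$ such that (9) holds, with $\varepsilon=-1$, in all directions $\mu_0<k_2/k_1<\infty$. In particular $\alpha=5/2$ and $\beta=1$.*

*Proof.* Brjuno's theorem [12] states that a holomorphic planar vector field with linear part $\operatorname{diag}(-1,\eta)$ is analytically linearisable when $\eta$ is a Brjuno number. The formal linearisation of (5) tangent to the identity is unique, and it is $(x,y)\mapsto(A,B)$. So $a,b$ converge near the origin.

The solution $A=0$, $B=y$ exists for all times. The flow therefore continues $a,b$ to $|y|\le2R$, $|x|<x_0(R)$, for any $R$. From (4),
$$b=x\sum_{n\ge0}\frac{y^n}{n!\,(\eta n-1)}+O(x^2),$$
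$$a=y+x\sum_{n\ge1}\frac{\eta\,y^n}{(n-1)!\,(\eta n-\eta-1)(\eta n-1)}+O(x^2).$$

In either sum the coefficient $\beta_n$ of $y^n$ is positive for all $n\ge n_0$. The vectors $(1,n_0)$ and $(1,n_0+1)$ generate $\mathbb Z^2$, so
$$\sum_n\beta_nR^n\big(1-\cos(\vartheta_1+n\vartheta_2)\big)\ge\big(cR^{n_0}-CR^{n_0-1}\big)|\boldsymbol\vartheta|^2 .$$
Fix $R$ so large that the bracket is positive. The remainders $O(x^2)$ have real coefficients, so they contribute $O(x^2|\boldsymbol\vartheta|^2)$ to (8). Hence (8) holds for $y$ near $R$ and all small $x>0$.

It remains to find the normal directions. Let $L(X)>0$ be the blow-up time starting from $(x,R)$, where $X=\eta\ln x+\ln R$. By Proposition 3, $L$ is strictly concave on a half-line $X<X_0$. For small $x$, (5) gives
$$B\ge\tfrac12Re^{\eta t},\qquad \ln A\ge\ln x-t+\tfrac12R(e^{\eta t}-1).$$
Thus $A,B\ge1$ after a time $O(\ln|X|)$, and by comparison the remaining time to blow-up is bounded. So $0<L=O(\ln|X|)$. Together with concavity, this forces $L_X<0$ and $L_X\to0$ as $X\to-\infty$.

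Since $T=L(X)-(z_2-\ln R)/\eta$, we have $-\nabla T=(-\eta L_X,\ \eta^{-1}-L_X)$. This vector takes every sufficiently large slope. ∎

### B. Integer ratio

Now let $\eta=N\ge2$ be an integer. The modes with $k_1=Nk_2$ are resonant and Proposition 1 no longer applies. The singularities turn out to be governed by the polynomial
$$P(\zeta)=\zeta Q(\zeta),\qquad Q(\zeta)=1+\zeta+\dots+\zeta^{N-1}.$$
The following fact is proved in Appendix B.

**Lemma 4.** *There is a circle $|\zeta|=\lambda<1$ on which the minimum of $|P|$ is non-degenerate and is attained only at critical points $\zeta_j$ of $P$. For even $N$ there is one such point, in $(-1,0)$. For odd $N$ there are two, non-real and conjugate.*

**Theorem 3.** *Let $\phi\to\pi$ and $\eta=N\ge2$.*

1. *For large $y>0$, the singularities of $x\mapsto DG(x,y)$ nearest to the origin are the points*
$$x_j(y)=-NP(\zeta_j)\,ye^{-y}\big(1+O(1/y)\big). \tag{12}$$
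*They are square-root branch points, and $\omega$ diverges as $(x-x_j)^{-1/2}$.*
2. *There is $\mu_0$ such that, uniformly for $k_2/k_1$ in compact subsets of $(\mu_0,\infty)$ and for every $M$,*
$$G_{\mathbf k}=k^{-3}\sum_jC_j(\theta)\,e^{-\delta_j(\theta)k}\Big[1+\sum_{i=1}^{M-1}\frac{a_{ji}(\theta)}{k^i}+O(k^{-M})\Big],\qquad C_j\ne0. \tag{13}$$
*For even $N$ there is one term, with $\delta_j$ real and $C_j>0$. For odd $N$ there are two conjugate terms.*

For $N=2$ the singular curve is $x\simeq\frac12ye^{-y}$, and (13) is the expansion found numerically in [4]. For $N=3$ the constant $-NP(\zeta_j)$ equals $(7\pm4\sqrt2\,i)/9$, and the coefficients oscillate.

The proof occupies the next two subsections. We use the notation
$$u=DG,\qquad v=-u/N,\qquad w=x^Ny,\qquad \gamma=1+1/N.$$

### C. Elimination of the pressure

The resonant modes create a pressure gradient, which we do not know in closed form. We eliminate it by comparing two points that have the same values of $u$ and $w$. The comparison rests on a property of the support of $G$, observed numerically in [4] for $N=2$.

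**Lemma 5.** *$G_{\mathbf k}=0$ whenever $m(\mathbf k)\ge2$, and $G$ converges near the origin.*

*Proof.* By induction, only terms with $m(\mathbf l),m(\mathbf l')\le1$ occur in (2). If $m(\mathbf k)\ge2$, both values must equal $1$, and (3) vanishes.

In the other cases $|m(\mathbf l')-m(\mathbf l)|\le2-m(\mathbf k)$, so the first expression in (3) has modulus at most $3$. The second has modulus at most $1$. The numbers $g_{\mathbf k}=(k_1+k_2)|G_{\mathbf k}|$ therefore satisfy $g_{\mathbf k}\le3\sum g_{\mathbf l}g_{\mathbf l'}$. They are dominated by the coefficients of the solution of $g=x+y+3g^2$. ∎

Near the origin, the orbits $(x_\tau,y_\tau)$ of $-V$ decay like $e^{-\tau}$. Define the labels
$$A=\lim_{\tau\to\infty}e^\tau x_\tau,\qquad B=\lim_{\tau\to\infty}e^\tau y_\tau.$$
The quotients $A/x$ and $B/y$ are holomorphic and do not vanish. From $VH=0$ and $V\omega=\omega$ we get
$$A/B=xe^G/y,\qquad \omega=A+N^2B. \tag{14}$$

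Since $DH=u+N+1$, we have $D(Vu-u)=V\omega-\omega=0$. The kernel of $D$ consists of the series in $w$. Hence
$$Vu=u+\Pi(w),\qquad Vw=(N+1+u)\,w$$
for some holomorphic $\Pi$, which represents the pressure gradient. This is a closed system for $(u,w)$. Moreover,
$$A-NB=\lim e^\tau u_\tau,\qquad A^NB=\lim e^{(N+1)\tau}w_\tau .$$
Consequently, *two points near the origin with the same $u$ and $w$ have the same $A-NB$ and the same $A^NB$.*

We now construct such pairs. Fix a small $r>0$. By Lemma 5,
$$G=x+\sum_{m\le1}G^{[m]}(w)\,x^m,\qquad G^{[m]}(0)=0.$$
For small $w$ this series converges on $|x|=r/4$. Because $m\le1$, it then converges for all larger $|x|$. At fixed $w$ the operator $D$ acts as $x\partial_x$. So $u/x-1$, $\omega/x-1$ and $G-u$ are holomorphic in $(1/x,w)$, including at $1/x=0$, and are $O(w)$.

For every $|u|\ge r/2$ and small $w\neq0$ we can therefore solve for a point $(\tilde x,\tilde y)$ with these values of $u,w$ and with $\tilde x=u(1+O(w))$. At this point
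$$\tilde\omega=u\,(1+O(w)),\qquad \frac{\tilde xe^{\tilde G}}{\tilde y}=\frac{u^{N+1}e^{u+h(u,w)}}{w},\qquad h=O(w). \tag{15}$$
The error terms are holomorphic and uniform up to $u=\infty$.

Take a point $(x,y)$ with $|y|$ close to $r$ and $x\neq0$ very small. There $u\approx-Ny$, so it has a partner $(\tilde x,\tilde y)$, which is also near the origin. Put $\zeta=A/\tilde A=O(x)$. Equality of $A^NB$ gives $\tilde B=\zeta^NB$. Equality of $A-NB$ then gives
$$A/B=-NP(\zeta),\qquad \tilde A/\tilde B=-NQ(\zeta)\zeta^{-N}.$$
Insert (14) and (15), and write $c=xy^{1/N}$, so that $w=c^N$. We obtain
$$xe^G/y=-NP(\zeta), \tag{16}$$
$$-N\zeta\,Q(\zeta)^{-1/N}=c\,v^{-\gamma}e^{v-h/N}. \tag{17}$$
The $N$th root in (17) is fixed by comparison with (16) as $x\to0$, where $v=G=y$.

Along the curves $c=\text{const}$ we have $D=-Ny\,d/dy$. Also, (14) gives $\omega/\tilde\omega=(N-P)/(N\zeta^N-Q)$. Along these curves, therefore,
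$$\frac{dG}{d\ln y}=v,\qquad \frac{d\ln P(\zeta)}{d\ln y}=v-\gamma, \tag{18}$$
$$\frac{d\ln v}{d\ln y}=\frac{\tilde\omega}{u}\,\frac{N-P(\zeta)}{N\,(Q(\zeta)-N\zeta^N)}=1+O(|\zeta|+|w|). \tag{19}$$

With $\zeta$ determined by (17), equation (19) is an ordinary differential equation for $v$. It makes sense for all $|v|\ge r/2$, as long as $c$ and the right-hand side of (17) are small. For $c=0$ its solution is $v=y$. Hence it continues the solution to a neighbourhood of the whole line $x=0$, and
$$v=\sum_{n\ge0}v_n(y)\,x^n$$
with entire coefficients $v_n$. Appendix C integrates (16)–(19) for large $y$, with the following result.

**Lemma 6.** *Fix $\lambda_1\in(\lambda,1)$ and let $|y|=R$ be large.*

1. *If $\pi/4\le|\arg y|\le\pi$, then $|v_n(y)|\le2Re^{0.8Rn}$.*
2. *If $|\arg y|<\pi/3$, the germ $x\mapsto v(x,y)$ has the parametric continuation*
$$x=-NP(\zeta)\,ye^{-y}\big(1+O(1/y)\big),\qquad v=y-\gamma\ln Q(\zeta)+O(1/y) \tag{20}$$
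*for $|\zeta|<\lambda_1$. The error terms are uniform and holomorphic in $(\zeta,y)$.*

### D. Proof of Theorem 3

By Lemma 4 and (20), for large $y$ the function $\zeta\mapsto x$ has non-degenerate critical points close to the $\zeta_j$. Its critical values are (12). A small deformation $\mathcal C$ of the circle $|\zeta|=\lambda$ passes through these points. On $\mathcal C$, the modulus $|x|$ has non-degenerate minima there, and it is larger by a fixed factor outside small neighbourhoods of them.

Since $Q+\zeta\,dQ/d\zeta=0$ at $\zeta_j$, at these critical points
$$\zeta\,\partial_\zeta v=\gamma+O(1/y)\ne0. \tag{21}$$

Let $y>0$. Inside $\mathcal C$ the function $x$ has a single simple zero. By the argument principle, it takes each value of modulus at most $|x_j|$, other than the $x_j$ themselves, exactly once there. So the $x_j$ are the only singularities of $v$ in this closed disc. By (21) they are square-root branch points with non-zero coefficient. Moreover $D\ln(x/x_j)=-Ny+O(1)\neq0$, so $\omega=-NDv$ diverges as $(x-x_j)^{-1/2}$. This proves the first statement.

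For the second, Cauchy's formula and an integration by parts give
$$v_n(y)=\frac1{2\pi in}\oint_{\mathcal C}x^{-n}\,\partial_\zeta v\,d\zeta .$$
The saddle-point method yields, locally uniformly for large $y$ with $|\arg y|<\pi/3$,
$$v_n(y)=n^{-3/2}\sum_jx_j(y)^{-n}\Big[\sum_{i<M}c_{ji}(y)\,n^{-i}+O(n^{-M})\Big]. \tag{22}$$
The $c_{ji}$ are holomorphic, and $c_{j0}\ne0$ by (21).

Put $n=k_1$ and $\mu=k_2/k_1$. Then
$$\Big(k_2-\frac{k_1}N\Big)G_{\mathbf k}=\frac1{2\pi i}\oint v_n(y)\,y^{-k_2-1}dy .$$
The $j$th term of (22) has the phase $nF_j$, where
$$F_j(y)=-\ln x_j(y)-\mu\ln y=y-(1+\mu)\ln y+\text{const}+O(1/y).$$
For large $\mu$ it has a saddle $y_j=1+\mu+O(1/\mu)$. This saddle is real for even $N$, and the two saddles are conjugate for odd $N$. In both cases one circle $y=Re^{i\vartheta}$ passes through all of them.

For $|\vartheta|\le\pi/4$ we have
$$\partial_\vartheta^2\operatorname{Re}F_j=-R\cos\vartheta+O(1/R)<0.$$
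So $y_j$ is the unique maximum of $\operatorname{Re}F_j$ on this arc, and it is non-degenerate. The rest of the circle is exponentially negligible by Lemma 6, because $|x_j(y_j)|^{-1}\ge e^R/(CR)>e^{0.9R}$.

Laplace's method now gives a factor $n^{-1/2}$ and a complete expansion in $1/n$. Together with the factors $n^{-3/2}$ and $(k_2-k_1/N)^{-1}$, this is (13). For even $N$ we have $x_j>0$, and $c_{j0}>0$ by (21), so $C_j>0$. ∎

## VI. Conclusions

Without resonant modes, the collinear limits of the two-mode problem carry no pressure gradient. The singularities found above are then blow-up points of a Lotka–Volterra system, and $\alpha=5/2$. For anti-parallel modes with integer ratio, a pressure gradient appears. The singularities become folds associated with the polynomial $\zeta+\dots+\zeta^N$, and $\alpha=3$.

The Burgers-type behaviour conjectured in [4] thus occurs for every integer $\eta\ge2$, but fails for values of $\eta$ arbitrarily close to these. At $\phi=\pi$ the angle alone does not determine the type of the singularities.

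Several questions remain. We have not computed the thresholds $\mu_0$; for $\eta=2$ the data of [4] suggest a value near $3$. The sector with irregular signs seen in [4] is not covered, nor are general rational or non-Brjuno ratios in the anti-parallel limit. For $0<\phi<\pi$ the Laplacian is not the square of a first-order operator, so our method does not apply and the exponent is not determined here.

## Appendix A: Local form of the blow-up

We prove Lemma 2. On a real orbit $A,B>0$, and $B$ grows at least exponentially. Eventually $\varepsilon+\eta B\ge\eta B/2$. From then on $A$ and $B$ both increase, and $(AB)'\ge\sqrt{2\eta}\,(AB)^{3/2}$. So the orbit blows up in finite time.

If one of $A,B$ stayed bounded, (5) would bound the other. Hence both tend to infinity, and (6) gives $\eta B/A\to1$.

Put $\rho=1/A$ and $g=\rho G'=\eta B/A-1$. Equations (6) and (5) become
$$g+\varepsilon\rho\ln(1+g)=-\kappa\rho\ln\rho+\rho\,(\varepsilon\ln\eta-X),\qquad \rho'=-(1+\varepsilon\rho+g). \tag{A1}$$
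By the implicit function theorem, $g$ is a holomorphic function of $(\rho,\rho\ln\rho,X)$ which vanishes with its first two arguments. The time left until blow-up is $\int_0^\rho d\rho_1/(1+\varepsilon\rho_1+g)$. Substituting $\rho_1=\rho t$, $0<t<1$, gives
$$T=\rho\,F(\rho,\rho\ln\rho,X),\qquad F(0,0,X)=1,$$
with $F$ holomorphic. Thus $T$ is holomorphic near a point just before the blow-up, and $T'=-1$ extends it beyond.

Set $\rho=Te^\xi$. The last relation becomes
$$e^\xi F\big(Te^\xi,\ e^\xi(T\ln T+T\xi),\ X\big)=1.$$
It determines $\xi$ as a holomorphic function of $(T,T\ln T,X)$. By (A1),
$$G'=-\kappa\ln T-\kappa\xi-\varepsilon\ln(1+g)+\varepsilon\ln\eta-X,$$
which is (7). The formula extends from real to complex points by analytic continuation.

To find the required coefficient, set the first argument to zero and call the second $\ell$. Then $g=-\kappa\ell e^\xi$ and $F=\ln(1+g)/g$. The equation $e^\xi F=1$ gives
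$$\ln(1+g)=-\kappa\ell,\qquad e^\xi=\frac{1-e^{-\kappa\ell}}{\kappa\ell}.$$
Hence
$$\Phi(0,\ell,X)=\varepsilon\ln\eta-X+\frac{\kappa(\eta+\varepsilon)}2\,\ell-\frac{\kappa^3}{24}\,\ell^2+O(\ell^4).\qquad∎$$

## Appendix B: Critical points of the polynomial $P$

We prove Lemma 4. On $|\zeta|=\lambda$ we have $|P|=\lambda|1-\zeta^N|/|1-\zeta|$.

*Even $N$.* Since $P(-1)=P(0)=0$, there is a critical point $-\lambda\in(-1,0)$. At this point $|1-\zeta^N|$ is minimal on the circle, while $|1-\zeta|$ has its unique and non-degenerate maximum.

*Odd $N$.* Write $\zeta=-\lambda e^{i\psi}$ and $t=\cos\psi$. With $T_N$ the Chebyshev polynomial,
$$\frac{|P|^2}{\lambda^2}=\frac{1+\lambda^{2N}+2\lambda^NT_N(t)}{1+\lambda^2+2\lambda t}.$$
The numerator is minimal at $t=\cos(\pi/N)$, and the denominator increases with $t$. So every minimiser lies in $[\cos(\pi/N),1]$.

On this interval $T_N$ has positive second derivative. The numerator minus the minimal value times the denominator is therefore non-negative and strictly convex. Hence the minimiser $t(\lambda)$ is unique, and consequently continuous in $\lambda$. If $t(\lambda)<1$, the two minima in $\psi$ are non-degenerate.

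The minimum of $|P|$ on the circle tends to zero as $\lambda\to0$ and as $\lambda\to1$. Choose $\lambda$ to maximise it. At the minimisers the angular derivative of $|P|$ vanishes. The radial derivative also vanishes: otherwise, by continuity of $t(\lambda)$, a nearby circle would have a larger minimum. So the minimisers are critical points of $P$.

They are not real, because
$$(1-\zeta)^2\,\frac{dP}{d\zeta}=1-(N+1)\zeta^N+N\zeta^{N+1}$$
is positive for $\zeta<0$. ∎

## Appendix C: Continuation to large $y$

We prove Lemma 6. On the starting circle of radius $r$ we have $v=y+O(c)$ and $G=y+O(c)$.

*First statement.* Let $|x|\le e^{-0.8R}$. Integrate (19) at fixed $c$, with $y_1$ running along the ray from modulus $r$ to $y$. On this ray $\operatorname{Re}y_1\le0.71R$.

As long as $|v-y_1|\le r/2$, relation (17) shows that $\zeta$ and $w$ are $O(Re^{-0.09R})$. Then (19) shows that $v-y_1$ is exponentially small, so the condition persists up to $y$. Hence $|v|\le2R$ on the disc $|x|\le e^{-0.8R}$, and Cauchy's estimate gives the bound.

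*Second statement.* We first take $(\zeta,v)$ as independent variables, with $v$ large and $|\arg v|<2\pi/5$. Note that $\cos(2\pi/5)>0.3$. Since $h=O(c^N)$, relation (17) determines $c=O(e^{-0.3|v|})$ holomorphically. We claim that $y$ and $G$ continue to holomorphic functions of $(\zeta,v)$ satisfying
$$y-v=O(1),\qquad G-y=O(1/v). \tag{C1}$$

Suppose first that $|\zeta|\le\delta$, with $\delta$ small and fixed. Keep $c$ constant and let $v_1$ run along the ray from modulus $r$ to $v$. Put $E=e^{-(|v|-|v_1|)/4}$. By (17), the corresponding $\zeta_1$ is $O(\delta E)$, so (19) applies along the whole path. Integration gives $\ln(y_1/v_1)=O(E/|v_1|)$, that is, $y_1-v_1=O(E)$. By (18),
$$d(G-y)=(v-y)\,d\ln y, \tag{C2}$$
and a second integration gives (C1).

For $\delta<|\zeta|<\lambda_1$, join $\zeta$ radially to the circle of radius $\delta$, again at fixed $c$. The polynomials $P$ and $Q$ have no zeros in the closed annulus $\delta\le|\zeta|\le\lambda_1$. By (17), $v$ changes by $O(1)$ along this path. By (18), $d\ln y=O(1/v)\,d\zeta$. Together with (C2), this extends (C1) to the whole disc, in a slightly narrower sector.

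Dividing (16) by (17) gives
$$\gamma\ln Q(\zeta)=G-v+\gamma\ln(v/y)+h/N.$$
Thus $y=v+\gamma\ln Q(\zeta)+O(1/v)$. By Cauchy's estimate $\partial y/\partial v=1+O(1/v)$, so we can solve for $v$ as a holomorphic function of $(\zeta,y)$ for large $y$ with $|\arg y|<\pi/3$. This gives the second formula in (20). The first follows from (16) and (C1).

Near $\zeta=0$ this construction and that of Section V C continue the same solution along the line $x=0$. They therefore agree. ∎
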